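\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Kras}{\mathit{Kras}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\Hen}{\mathit{Hen}}
\newcommand{\bv}[1]{[[#1]]}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{note}{Note}

\begin{document}

\title[Quantifier elimination for adeles and hyperfields]
{A Short Proof of Quantifier Elimination for the Finite Adeles
relative to Krasner's Hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C10, 03C60; Secondary 11U09, 12J10, 12L12}
\keywords{Adeles, Restricted Products, Quantifier Elimination,
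Hyperfields, Henselian Fields}

\begin{abstract}
We give a short, self-contained proof of the theorem of Derakhshan and
Macintyre on effective quantifier elimination for the finite adeles of a
number field relative to Krasner's hyperfields. The local elimination of
Basarab and Kuhlmann is proved on the way, by a single extension step which
needs nothing from valuation theory beyond Hensel's Lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{DM} Derakhshan and Macintyre studied the ring $\A_K^{fin}$ of finite
adeles of a number field $K$ through the hyperfields that Krasner
\cite{krasner} attaches to the completions $K_v$. Their main result
\cite[Section 14]{DM} reduces any formula about $\A_K^{fin}$, effectively, to
counting the places at which certain local formulas hold, where these local
formulas quantify only over a hyperfield. Our purpose is to give a simple
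proof of this result, which is Theorem \ref{main} below.

The proof in \cite{DM} draws on the theorem of Feferman and Vaught \cite{FV},
on quantifier elimination for enriched Boolean algebras, on the local
eliminations of Basarab \cite{basarab} and Kuhlmann \cite{kuhlmann}, and on the
uniform definition of valuation rings in \cite{CDLM}. Most of the depth lies in
the local elimination. The usual proofs of such results by embeddings treat
extensions of the residue field, extensions of the value group and immediate
extensions in turn, using henselizations and the theory of Kaplansky
\cite{kaplansky}; see \cite{delbee} for a recent account of that method. The
most direct proof known to us, and the work closest to ours, is Flenner's
\cite{flenner}. He decomposes the field into swiss cheeses by a double
induction, keeps track of the precision lost in mixed characteristic, and then
eliminates quantifiers syntactically.

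We need neither the structure theory nor the decomposition. To extend an
embedding of a subfield $F$, we adjoin an element $a$ of \emph{least degree}
over $F$, and expand the relevant polynomials about the \emph{nearest} point to
$a$ among the roots of their derivatives. The first choice puts this centre in
$F$. The second ensures that polynomials of lower degree suffer no cancellation
at $a$, and that Hensel's Lemma applies to the minimal polynomial, if there is
one. This one step (Theorem \ref{lift}) covers every kind of extension. The
passage to the adeles is then a counting argument.

The observation that cancellation produces a nearby root of a derivative is
taken from Flenner \cite[Section 3.1]{flenner}, and has its origin in Cohen's
work \cite{cohen}. Arguments by least degree go back at least to Kaplansky.
Coarsening to residue characteristic $0$ is classical, and we set it up as in
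\cite[Sections 1--2]{rideau}. Our contribution is the combination of these
ideas in Theorem \ref{lift}, which we have not seen elsewhere. Other debts are
recorded where they arise.

We quote only textbook facts: the completeness theorem, the saturation test
for quantifier elimination, that the $K_v$ are Henselian, and that primes not
dividing the discriminant are unramified. The last section is not needed for
Theorem \ref{main}. It gives a short proof of the two definability theorems of
\cite{DM} which our route bypasses.

\section{Generalities on the hyperfield sorts}\label{sec-gen}

Let $L$ be a valued field, with valuation $v$, valuation ring $\cO$ and maximal
ideal $\cM$. It is \emph{Henselian} if every simple root of the reduction of a
polynomial over $\cO$ lifts to a root in $\cO$.

For a proper ideal $I$ of $\cO$, Krasner's hyperfield is the set of orbits
$L/(1+I)$, with projection $\pi$. Its language is $\{\cdot,0,1,\Sigma\}$, where
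$\Sigma$ is the image of the graph of addition. Thus
\begin{equation}\label{sigma}
\Sigma(\pi x,\pi y,\pi z)\iff z\in x(1+I)+y(1+I).
\end{equation}
In particular $\Sigma(1,\pi y,1)$ says that $y(1+I)$ meets $I$, so
\begin{equation}\label{ideal}
\Sigma(1,\pi y,1)\iff y\in I.
\end{equation}

Suppose $L$ has characteristic $0$. For each integer $n\geq 1$ put
$$H_n=L/(1+n\cM),\qquad \Kras_n(L)=(L,H_n,\pi_n),$$
where $L$ carries the language of rings and $\pi_n$ is the projection. All the
$\Kras_n(L)$ are structures for one language, the \emph{2-sorted
Krasner-Basarab language}. If $n$ is a unit of $\cO$, then
$\Kras_n(L)=\Kras_1(L)$ is the principal structure $\Kras^B_{\Delta_0}(L)$ of
\cite{DM}. If the residue characteristic is $p>0$ and $p^m$ exactly divides
$n$, then $\Kras_n(L)=\Kras_{p^m}(L)$ is their $\Kras^B_{\Delta_{p,m}}(L)$.

We write $H(L)$ for the many-sorted structure formed by all the $H_n$ with the
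natural maps $H_{n'}\to H_n$ for $n\mid n'$. By \eqref{ideal}, $\cM$ is
definable in $(L,H(L),(\pi_n)_n)$. These structures, for $L$ Henselian of
characteristic $0$, are the models of an evident recursive set of axioms, which
we call $\Hen$.

\section{Counting in restricted products}\label{sec-count}

Let $(A_v)_{v\in V}$ be a countable family of structures for a possibly
many-sorted language. For a formula $\varphi$ and a tuple $\bar a$ from
$\prod_v A_v$, the Boolean value is
$$\bv{\varphi(\bar a)}=\{v\in V: A_v\models\varphi(\bar a(v))\}.$$
The predicates $\Fin$ and $C_k$ say that a subset of $V$ is finite,
respectively has at least $k$ elements. A \emph{counting condition} is a
Boolean combination of conditions $\Fin(\bv{\varphi(\bar x)})$ and
$C_k(\bv{\varphi(\bar x)})$.

Fix a formula $\delta(y)$ for each sort. The \emph{restricted product}
consists, in each sort, of the $y$ for which $\bv{\neg\delta(y)}$ is finite.
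Functions act coordinatewise and are assumed to preserve the restricted
product. A relation holds if it holds in every coordinate, and partial maps are
read as relations.

The following is the argument of \cite{FV}, carried out with cardinalities so
that no theory of Boolean algebras is required.

\begin{lem}\label{count}
Every formula is equivalent in the restricted product to a counting condition.
This can be computed from the formula and the $\delta$'s, independently of the
family $(A_v)$.
\end{lem}

\begin{proof}
An atomic formula $\alpha$ is equivalent to $\neg C_1(\bv{\neg\alpha})$, and
membership of the restricted product is itself a counting condition. So it is
enough to treat $\exists y\,\Theta(\bar x,y)$, where $\Theta$ is a counting
condition and $y$ ranges over the full product.

Let $\varphi_1,\dots,\varphi_r$ be the conjunctions which decide every local
formula occurring in $\Theta$, and let $k\geq1$ bound the subscripts of the
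$C$'s. Call two elements of $\N\cup\{\infty\}$ \emph{alike} if they are equal,
or are both finite and at least $k$. Addition respects this relation. Hence the
truth of $\Theta$ can be read off from the numbers
$n_j=|\bv{\varphi_j(\bar x,y)}|$, and is unchanged if they are replaced by
alike numbers.

For nonempty $J\subseteq\{1,\dots,r\}$ put
$$\theta_J(\bar x)=\bigwedge_{j\in J}\exists y\,\varphi_j\wedge
\bigwedge_{j\notin J}\neg\exists y\,\varphi_j,\qquad
m_J=|\bv{\theta_J(\bar x)}|.$$
The coordinates of $y$ can be chosen independently. So $\exists y\,\Theta$
holds if and only if there are decompositions $m_J=\sum_{j\in J}m_{J,j}$ in
$\N\cup\{\infty\}$ such that the numbers $n_j=\sum_{J\ni j}m_{J,j}$ make
$\Theta$ true.

This property of $(m_J)$ survives if one finite $m_J\geq rk$ is replaced by
any finite $m'\geq rk$. Indeed, pick a summand $m_{J,j}\geq k$, lower to $k$
each of the other summands that exceeds $k$, and let the chosen summand take
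the rest of $m'$. It receives at least $m'-(r-1)k\geq k$, so the old and new
summands are alike.

Thus it matters only whether each $m_J$ is $0,1,\dots,rk-1$, finite and at
least $rk$, or infinite, and each alternative is a counting condition. To find
the favourable cases, test the values $m_J\in\{0,\dots,rk,\infty\}$. Only
summands from this same finite set need be tried.
\end{proof}

\section{Lifting embeddings of the hyperfields}\label{sec-lift}

For a model $L$ of $\Hen$ put
$$R=\{x\in L: nx\in\cO\text{ for some }n\geq1\},\qquad
\fm=\bigcap_{n\geq1}n\cM.$$
The ring $R$ contains $\cO$, so it is a valuation ring. A nonzero $x$ lies in
$\fm$ exactly when $1/x\notin R$, so $\fm$ is its maximal ideal. Since
$\Q\subseteq R$, the field $\kappa=R/\fm$ has characteristic $0$. In this
section a bar denotes reduction modulo $\fm$. (In residue characteristic $0$
we have simply $R=\cO$ and $\fm=\cM$.)

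\begin{lem}\label{hensel}
If $G\in R[Y]$ and $1$ is a simple root of $\overline G$, then $G$ has a root
in $1+\fm$.
\end{lem}

\begin{proof}
Put $\varepsilon=G(1)/G'(1)\in\fm$. We may assume $\varepsilon\neq0$. Then
$G(1+\varepsilon W)/G(1)$ is $1+W$ plus a polynomial with coefficients in
$\fm\subseteq\cM$, so it has a root in $\cO$.
\end{proof}

Write $x\sim y$ if $x\in y(1+\fm)$, that is, if $\pi_nx=\pi_ny$ for all $n$.
This relation respects products and quotients. For units of $R$ it means
equality of residues.

Now let $L'$ be an $|L|^+$-saturated model of $\Hen$, with $R',\fm',\kappa'$
defined in the same way, and let
$$\tau:H(L)\to H(L')$$
be an embedding. For each $x\in L$ choose $x^*\in L'$ such that
$$\pi_n(x^*)=\tau(\pi_nx)\quad\text{for all }n.$$
This is possible by saturation, since finitely many of these equations follow
from the one for a common multiple of their indices. We have $1^*\sim1$ and
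$(xy)^*\sim x^*y^*$, and $x^*=0$ exactly when $x=0$.

\begin{lem}\label{residue}
If $x\in R$ then $x^*\in R'$, and $\rho(\overline x)=\overline{x^*}$ defines a
field embedding $\rho:\kappa\to\kappa'$.
\end{lem}

\begin{proof}
By \eqref{ideal}, $x\in\fm$ if and only if $x^*\in\fm'$. Applied to $1/x$, this
gives the first assertion. Let $x,y\in R$. As $\tau$ preserves $\Sigma$, we get
from \eqref{sigma}
$$(x+y)^*-x^*-y^*\in nx^*\cM'+ny^*\cM'\quad\text{for all }n.$$
Choose an integer $l\geq1$ with $lx^*,ly^*\in\cO'$, and let $n$ run over the
multiples of $l$. It follows that the left side lies in $\fm'$. So
$x\mapsto\overline{x^*}$ is a ring homomorphism $R\to\kappa'$ with kernel
$\fm$.
\end{proof}

By a \emph{lifting} of $\tau$ we mean a ring homomorphism $\sigma:F\to L'$,
defined on a subring $F$ of $L$, such that $\sigma x\sim x^*$ for all $x\in F$.
A lifting is injective, and its extension to the fraction field of $F$ is again
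a lifting.

\begin{thm}\label{lift}
Every lifting of $\tau$ extends to a lifting defined on all of $L$.
\end{thm}

\begin{proof}
By Zorn's Lemma we may take $\sigma:F\to L'$ maximal, so $F$ is a field.
Suppose $F\neq L$. Choose $a\in L\setminus F$ whose degree $d\leq\infty$ over
$F$ is least. Let $f$ be its minimal polynomial if $d<\infty$, and let $f=0$
otherwise. We shall find $a'\in L'$ such that
\begin{equation}\label{goal}
f^\sigma(a')=0\quad\text{and}\quad g^\sigma(a')\sim g(a)^*
\end{equation}
for all nonzero $g\in F[X]$ of degree less than $d$. Then $a\mapsto a'$ extends
$\sigma$ to a lifting on $F[a]$, a contradiction. The conditions \eqref{goal}
form a set of formulas in $a'$ with at most $|L|$ parameters. By saturation it
suffices to meet them for $g$ in a given finite set $\cG$.

\medskip

{\bf The centre.} Let $\cZ$ consist of $0$ and the roots in $L$ of the nonzero
polynomials among the derivatives
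$$g^{(j)}\quad(g\in\cG,\ j\geq0),\qquad f^{(j)}\quad(j\geq1).$$
These have degree less than $d$, so the finite set $\cZ$ lies in $F$ by the
choice of $a$. Choose $c\in\cZ$ with $v(a-c)$ largest, and put $t=a-c\neq0$.
Every point of
$$B=c+t(1+\fm)=a+t\fm$$
is strictly closer to $a$ than $c$ is. Hence $B\cap\cZ=\emptyset$.

\medskip

{\bf The expansions.} Let $g$ be a nonzero member of $\cG\cup\{f\}$. Since
$c\in F$, we have $g(c+tY)=\sum_i g_it^iY^i$ with $g_i\in F$. Let $b$ be a
coefficient $g_it^i$ of least value, and put
$$G(Y)=\frac{g(c+tY)}{b},\qquad
\widetilde G(Y)=\frac{g^\sigma(\sigma c+t^*Y)}{b^*}.$$
Then $G\in R[Y]$ and $\overline G\neq0$. The coefficients of $\widetilde G$ are
$$\sigma(g_i)(t^*)^i/b^*\sim(g_it^i/b)^*.$$
So by Lemma \ref{residue}, $\widetilde G$ lies in $R'[Y]$ and reduces to
$\rho(\overline G)$.

Let $\mu=\mu(g)$ be the multiplicity of $1$ as a root of $\overline G$. If
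$\mu\geq1$, then $1$ is a simple root of $\overline G^{(\mu-1)}$, because
$\kappa$ has characteristic $0$. In that case $g^{(\mu-1)}$ is nonzero, and by
Lemma \ref{hensel} it has a root in $B$. Since $B\cap\cZ=\emptyset$, we
conclude that $\mu(g)=0$ for $g\in\cG$, and that $\mu(f)\leq1$ if $f\neq0$.

\medskip

{\bf The image of $a$.} If $f\neq0$, then $f(a)=0$ forces $\mu(f)=1$. So Lemma
\ref{hensel}, applied in $L'$ to the polynomial $\widetilde G$ belonging to
$f$, gives $u\in1+\fm'$ with $f^\sigma(\sigma c+t^*u)=0$. If $f=0$, take $u=1$.
Put
$$a'=\sigma c+t^*u.$$
For $g\in\cG$, both $\widetilde G(u)$ and $G(1)^*$ have residue
$\rho(\overline G(1))$, which is nonzero since $\mu(g)=0$. Therefore
$$g^\sigma(a')=b^*\widetilde G(u)\sim b^*G(1)^*\sim(bG(1))^*=g(a)^*,$$
and \eqref{goal} holds.
\end{proof}

\section{The local quantifier elimination}\label{sec-local}

We now deduce the theorem of Basarab and Kuhlmann in hyperfield form. We use
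the following standard test \cite[Section 4.3]{marker}. A theory eliminates
quantifiers if, whenever $L$ and $L'$ are models and $L'$ is
$|L|^+$-saturated, every embedding of a substructure of $L$ into $L'$ extends
to an embedding of $L$.

\begin{thm}\label{local}
From finitely many formulas $\varphi_i(\bar x)$ of the language of valued
fields one can compute an integer $N\geq1$ and formulas $\Psi_i(\bar x)$ of the
2-sorted Krasner-Basarab language, without field quantifiers, such that
$$L\models\varphi_i(\bar a)\iff\Kras_N(L)\models\Psi_i(\bar a)$$
for all Henselian $L$ of characteristic $0$ and all $\bar a$ from $L$.
\end{thm}

\begin{proof}
Expand $\Hen$ by a predicate for each formula of the language of $H(L)$, and
apply the test. An embedding of a substructure consists of a ring embedding
$\sigma$ and a partial elementary map from $H(L)$ to $H(L')$, compatible with
the $\pi_n$. By saturation the second map extends to an elementary embedding
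$\tau$ of $H(L)$. Then $\sigma$ is a lifting of $\tau$, and Theorem \ref{lift}
extends it to $L$, as the test requires. So each $\varphi_i$ is equivalent
modulo $\Hen$ to a formula without field quantifiers. We find one by
enumerating the consequences of $\Hen$.

It remains to pass to a single hyperfield sort (cf.\
\cite[Section 2.2]{flenner}). Let $N$ be a common multiple of the indices $n$
that occur. Each such $H_n$ is a quotient of $H_N$, and its structure and
connecting maps are induced from $H_N$. The equivalence relation in question is
defined on $H_N$ by
$$\exists Z\,\big(\Sigma(1,\pi_N(N)Z,1)\wedge\Sigma(X,\pi_N(n)ZX,Y)\big).$$
Indeed, let $x,y,z$ represent $X,Y,Z$. By \eqref{ideal} the first conjunct says
that $z\in\cM$. By \eqref{sigma} the second then implies $y\in x(1+n\cM)$, and
it holds if $y=x(1+nz)$. So we may replace the variables of each sort $H_n$ by
representatives in $H_N$.
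\end{proof}

\begin{note}
We have $\Kras_N(L)=\Kras_1(L)$ unless the residue characteristic is a prime
dividing $N$. So Theorem \ref{local} includes the local theorem of
\cite[Section 13]{DM}, with no assumption on the residue field. Our algorithm
is a search through proofs. This gives the computability asserted in \cite{DM},
but not an explicit procedure such as Flenner's.
\end{note}

\section{The adelic quantifier elimination}\label{sec-adelic}

Let $K$ be a number field. For a non-archimedean place $v$, let $\cO_v$,
$\cM_v$ and $p(v)$ be the valuation ring, maximal ideal and residue
characteristic of $K_v$. For a finite set $S$ of such places, let
$\Kras^{\A}_{S,0}(K)$ be the restricted product of the $\Kras_1(K_v)$,
$v\notin S$, with respect to $\cO_v$ and $\pi_1(\cO_v)$. A finite adele gives
an element of its ring sort by dropping the coordinates in $S$.

The \emph{Basarab-Kuhlmann language} adds to $K_v$, for each $m\geq0$, the ring
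$\cO_v/p(v)^m\cM_v$, the group $K_v^*/(1+p(v)^m\cM_v)$, the projections onto
them, and the relation of having a common preimage in $\cO_v$. Its formulas are
read in a restricted product of these structures whose field sort is
$\A_K^{fin}$. Any choice of restricting formulas on the other sorts will do.

We first make the Boolean notions internal. The idea of defining $\Fin$ by von
Neumann regularity is from \cite[Section 4]{DM-ad}.

\begin{lem}\label{internal}
In each sort of $\Kras^{\A}_{S,0}(K)$, the Boolean algebra of sets of places
outside $S$, with $\Fin$ and the $C_k$, is definable from multiplication alone.
The Boolean value of any formula is definable, as an element of either sort.
If the formula involves one sort only, so does the definition in that sort.
\end{lem}

\begin{proof}
In either sort the idempotents are the characteristic functions of sets of
places, and inclusion is expressed by $ee'=e$. This defines the Boolean
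operations, the atoms and the $C_k$. Moreover
$$\Fin(e)\iff\forall x\,\exists y\,(ex=ex^2y).$$
If $e$ has finite support, let $y$ invert $x$ on the support of $ex$ and vanish
elsewhere. If not, let $x$ be a uniformizer, or its class, at every place. Then
$y$ would have to be non-integral at infinitely many places.

If $e$ is the atom at $v$ in the ring sort, the multiples of $e$ and of
$\pi(e)$ form a copy of $\Kras_1(K_v)$, with identities $e$ and $\pi(e)$. So
$v\in\bv{\Psi(\bar a)}$ is expressed by relativizing $\Psi$ to this copy and
multiplying the arguments by its identities. An idempotent is determined by the
atoms below it.
\end{proof}

The same definitions work for a single factor $\Kras_n(K_v)$, where the Boolean
algebra is $\{0,1\}$. They are also available on $\A_K^{fin}$ in the
Basarab-Kuhlmann language. Indeed that language defines $\prod_v\cO_v$ as the
domain of a projection, so we can rewrite $\Psi(\bar x)$ as a formula of valued
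fields and relativize that.

\begin{thm}[Derakhshan-Macintyre]\label{main}
Let $K$ be a number field, and let $\Phi(\bar x)$ be a formula of the language
of rings or of the Basarab-Kuhlmann language, with $\bar x$ in the field sort.
One can compute a finite set $S$ of non-archimedean places, integers
$m(v)\geq1$ for $v\in S$, and a Boolean combination of conditions
\begin{itemize}
\item[(I)] $\Kras^{\A}_{S,0}(K)\models\Fin(\bv{\Psi(\bar a)})$,
\item[(II)] $\Kras^{\A}_{S,0}(K)\models C_k(\bv{\Psi(\bar a)})$,
\item[(III)] $\Kras_{p(v)^{m(v)}}(K_v)\models\Psi(\bar a(v))$, where $v\in S$,
\end{itemize}
which is equivalent to $\A_K^{fin}\models\Phi(\bar a)$ for all $\bar a$ from
$\A_K^{fin}$. Here the $\Psi$ are formulas of the 2-sorted Krasner-Basarab
language without field quantifiers. The Boolean operations, $\Fin$, $C_k$ and
the Boolean values are definable in each of the sorts.
\end{thm}

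In \cite{DM} the projections of $\bar a$ are displayed as further arguments of
$\Psi$, and (III) is written in the form $C_1(\bv{\Psi})$ over a one-element
index set. These are differences of notation only.

\begin{proof}
By Lemma \ref{count}, $\Phi$ is equivalent to a counting condition in finitely
many local formulas $\varphi_i(\bar x)$.

If $\Phi$ is a ring formula, the $\varphi_i$ are formulas of valued fields. We
can arrange the same in the Basarab-Kuhlmann case. Let $d_K$ be the
discriminant of $K$. If $d_K\notin\cM_v$, then $p(v)^m\cM_v$ is the set of
products of $m+1$ elements of $\cM_v$. Otherwise $p(v)$ is the unique prime
factor of $d_K$ lying in $\cM_v$. So one formula of valued fields, computable
from $m$ and $d_K$, defines $p(v)^m\cM_v$ in every $K_v$. Using it, we replace
the variables of the other sorts by representatives in the field.

Now take $N$ and the $\Psi_i$ from Theorem \ref{local}. Let $S$ be the set of
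places dividing $N$, and let $m(v)$ be the exponent of $p(v)$ in $N$. Then
$\Kras_N(K_v)$ is $\Kras_1(K_v)$ for $v\notin S$, and is
$\Kras_{p(v)^{m(v)}}(K_v)$ for $v\in S$. Put $X=\bv{\varphi_i(\bar a)}$. Then
$X\setminus S$ is the Boolean value of $\Psi_i(\bar a)$ in
$\Kras^{\A}_{S,0}(K)$, and for $v\in S$ the condition $v\in X$ is of type
(III). Finally
\begin{align*}
\Fin(X)&\iff\Fin(X\setminus S),\\
C_k(X)&\iff\bigvee_{S'\subseteq S}
\big(S'\subseteq X\ \wedge\ C_{k-|S'|}(X\setminus S)\big),
\end{align*}
where $C_l$ is read as true for $l\leq0$. This gives the required Boolean
combination, and every step is effective. The last assertion is Lemma
\ref{internal} and the remarks following it.
\end{proof}

\begin{note}
For a ring formula $\Phi$, the integer $N$, the formulas $\Psi_i$ and the
counting condition depend only on $\Phi$, and not on $K$.
\end{note}

\section{A remark on defining the valuation}\label{sec-val}

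On the way to Theorem \ref{main}, Sections 11 and 12 of \cite{DM} define the
valuation and interpret the higher residue rings in all Krasner hyperfields of
suitable fields. We have not needed these results, but they too have a short
proof. The polynomial $y^2+y$ comes from \cite{CDLM}, and the method of adding
definable subsets of $\cO$ from \cite{CDLM,fehm}. We cover the residue field by
the pigeonhole principle, so small residue fields need no separate treatment.
The interpretation of $\cO/I$ is that of \cite{DM}.

\begin{thm}
There is an existential-universal formula defining $\pi(\cO)$ in $L/(1+I)$ for
every Henselian $L$ with finite or pseudofinite residue field $k$ and every
proper ideal $I$ of $\cO$. The ring $\cO/I$ is interpretable in $L/(1+I)$ with
the same uniformity.
\end{thm}

\begin{proof}
Let $D_k=\{x\in k: x(y^2+y)\neq1\text{ for all }y\in k\}$. If $k$ has $q$
elements, then $y^2+y$ omits $\lfloor q/2\rfloor$ values, all nonzero, and
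$D_k$ consists of their inverses and $0$. So $|D_k|>q/2$, whence $D_k+D_k=k$.
This equation is first-order, so it also holds in pseudofinite fields, the
infinite models of the theory of finite fields. In particular $D_k\neq\{0\}$.

Let $D(X)$ be the formula $\forall Y\,\neg\Sigma(XY^2,XY,1)$. If $x\notin\cO$,
then $y^2+y=1/x$ is solvable by Hensel's Lemma, so $D(\pi x)$ fails. On the
other hand $D(0)$ holds, and so does $D(\pi x)$ for every unit $x$ with residue
in $D_k$. For an equation $xy^2u+xyu'=1$ with $u,u'\in1+I$ would force
$y\in\cO$, and its reduction would contradict the definition of $D_k$.

We claim that $\pi(\cO)$ is defined by
\begin{multline*}
\exists A,B,C,E,U,W\,\big(D(A)\wedge D(B)\wedge D(C)\wedge D(E)\\
\wedge\Sigma(A,B,U)\wedge\Sigma(C,W,E)\wedge\Sigma(U,W,X)\big).
\end{multline*}
If $\Sigma$ holds and two of its arguments lie in $\pi(\cO)$, so does the
third. Hence the formula implies $X\in\pi(\cO)$. Conversely, since
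$D_k+D_k=k$, any $x\in\cO$ can be written $a+b+w$ with $D(\pi a)$, $D(\pi b)$
and $w\in\cM$. Take a unit $c$ with residue in $D_k$. The classes of
$a,b,c,c+w,a+b,w$ are then witnesses.

Finally, by \eqref{sigma} and \eqref{ideal}, for $x,y\in\cO$ we have
$$x-y\in I\iff\exists Z\,\big(\Sigma(1,Z,1)\wedge\Sigma(\pi x,Z,\pi y)\big).$$
The quotient of $\pi(\cO)$ by this relation is $\cO/I$, and $\Sigma$ and
multiplication induce its ring operations.
\end{proof}

\end{document}
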